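\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\epsilon}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{On derived centers of De Concini-Kac forms of quantum groups}
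\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev, Tsymbaliuk and Vu proved a quantum Veldkamp theorem for the even part of the De Concini-Kac quantum group at a root of unity. We extend it from the center to the whole Hochschild cohomology, for every semisimple Lie algebra and every complex root of unity at which the algebra is defined. The answer is the Weyl group invariant part of the Hodge cohomology of a Grothendieck-Springer variety. After passing to an associated graded, we identify the cup product with the product in the Koszul homology of a Cohen-Macaulay domain. It follows that every polyvector field on the center lifts to a Hochschild class, and that the lift is not unique in any degree from $3$ to $\dim\g$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The center}
A De Concini-Kac quantum group at a root of unity is finite over its center, and its representation theory is organized by the geometry of that center. The model for describing the center is Veldkamp's theorem \cite{Ve} on enveloping algebras in positive characteristic. Quantum versions are due to De Concini, Kac and Procesi \cite{DKP} for odd orders, and to Tanisaki \cite{Ta1} for even orders.

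Losev, Tsymbaliuk and Vu \cite{LTV} introduced the \emph{even part algebra} $U=U^{ev}_\e(\g)$, for which the answer does not depend on the parity. They show that over $\C$ its center is
\begin{equation}\label{eq:veld}
R:=Z_{Fr}\otimes_{Z_\cap}Z_{HC},\qquad X:=\Spec R=G_0\times_{T^d/W}T/W .
\end{equation}
Here $Z_{Fr}$ and $Z_{HC}$ are the Frobenius and Harish-Chandra centers, and $Z_\cap$ is their intersection. We write $G$ for the simply connected group called $G^d$ in \cite{LTV}, $T^d$ for its maximal torus, and $G_0$ for its open Bruhat cell. The torus $T$ is the spectrum of the Cartan part of $U$, and it comes with an isogeny $T\to T^d$.

\subsection{The derived center}
The center is the degree zero part of the Hochschild cohomology $\HH^*(U)$, also called the derived center. One would like to extend \eqref{eq:veld} by answering the following questions.
\begin{enumerate}
\item What are the $R$-modules $\HH^k(U)$?
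\item What is the cup product?
\item Is $\HH^*(U)$ the algebra of polyvector fields on $X$, as it would be for an Azumaya algebra on a smooth variety?
\end{enumerate}

The closest earlier results concern other algebras. Bezrukavnikov and Lachowska \cite{BL} computed the derived center of the principal block of the small quantum group in terms of the Springer resolution, see also \cite{LQ}. Quantum generalized Weyl algebras are treated in \cite{SSV}. The localization theory of \cite{BMR} and its quantum versions \cite{BK,Ta2,Ta3} give geometric models at regular central characters, under restrictions on the order of $\e$. We do not know of an earlier answer to (1)--(3) for $U$ itself, where all central characters occur at once.

\subsection{Main results}
Let $\g$ be semisimple, of rank $r$ and dimension $n$. Let $\e\in\C$ be any root of unity at which $U$ is defined. Let $\tG\to G$ be the Grothendieck-Springer map, let $\tG_0$ be the preimage of $G_0$, and set
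$$Y:=\tG_0\times_{T^d}T .$$
The Weyl group acts birationally on $Y$, and this induces an action on the groups $H^i(Y,\Omega^j)$, see Section \ref{ss:hodge}. Our first result answers (1).

\begin{Thm}\label{thm:A}
For every $k\ge0$ there is an isomorphism of $R$-modules
\begin{align*}
\HH^k(U)&\cong\bigoplus_{i\ge0}H^i(Y,\Omega^{n-k+i})^W\\
&=\bigoplus_{i\ge0}\Big(H^i(\tG_0,\Omega^{n-k+i})\otimes_{\C[T^d]}\C[T]\Big)^W .
\end{align*}
\end{Thm}

As in \eqref{eq:veld}, one tensor factor comes from the Frobenius center and the other from the Harish-Chandra center. For $k=0$ the right-hand side is free of rank one over $R$, and the statement is the theorem of \cite{LTV}. The new content is in positive degrees.

We turn to (2). Choose generators $f_1,\dots,f_m$ of $Z_{Fr}\otimes_\C Z_{HC}$. They give an embedding $X\subset\mathbb A^m$. Let $\mathfrak C\subset\Spec R[\xi_1,\dots,\xi_m]$ be the closure of the conormal bundle of the smooth locus of $X$. Let $\mathcal{IC}_X$ be the intersection cohomology $D$-module of $X$, with its Hodge filtration $F$. The $R[\xi]$-module $\CR:=\gr^F\mathcal{IC}_X$ is graded, and we put its lowest piece in degree $0$. That piece is generated by a volume form $\omega$.

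\begin{Thm}\label{thm:B}
(a) There is a unique $R[\xi]$-linear embedding of $\CR$ into the function field of $\mathfrak C$ that sends $\omega$ to $1$. Its image is a Cohen-Macaulay subring, finite over $\C[\mathfrak C]$.

(b) The algebra $\HH^*(U)$ has a finite multiplicative filtration for which
$$\gr\HH^*(U)\cong\Tor_*^{\C[\xi]}(\CR,\C)$$
as graded $R$-algebras. The term $\CR_b\otimes\Lambda^a\C^m$ of the Koszul complex has degree $a+2b$.
\end{Thm}

Finally, let $\mathfrak X^k=\Hom_R(\Omega^k_R,R)$ be the module of $k$-vector fields on $X$. Restriction to the Azumaya locus gives an algebra homomorphism $\operatorname{res}\colon\HH^*(U)\to\mathfrak X^*$. The answer to (3) is negative.

\begin{Thm}\label{thm:C}
(a) The map $\operatorname{res}$ is surjective, and it splits as a map of $R$-modules. Its kernel is the torsion submodule.

(b) It is bijective in degrees $0$ and $1$. It is not injective in any degree $3\le k\le n$.

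(c) In degree $2$ it is bijective if $\g$ is simply laced. It is not injective if $\g$ is simple and not simply laced, and the order of $\e$ is sufficiently large.
\end{Thm}

\begin{Rem}
We work over $\C$ only. We do not decide whether the filtration in Theorem \ref{thm:B}(b) splits multiplicatively, or whether $\CR$ is normal.
\end{Rem}

Several ideas come from earlier work. The Azumaya algebra of Section \ref{sec:az} plays the role of the sheaves of differential operators in \cite{BMR,BK,Ta2}. Recovering an enveloping algebra from such a sheaf by descent along $W$ is the point of view of \cite{BN}. Theorem \ref{thm:B}(a) was suggested by Ginzburg's description \cite{Gi} of the Hodge filtration on the Harish-Chandra $D$-module. For another link between noncommutative resolutions and intersection cohomology, see \cite{Pa}.

\subsection{Outline}
Section \ref{sec:set} fixes the notation. In Section \ref{sec:center} we treat degree zero and prove duality between Hochschild cohomology and homology. In Section \ref{sec:az} we extend $U$ to an Azumaya algebra on $Y$. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:hh}, \ref{sec:cup} and \ref{sec:poly}, respectively.

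\section{Setting}\label{sec:set}

\subsection{The even part algebra}
We keep the notation of \cite{LTV}. Thus $\e$ has order $\ell$, and $\e^{2k}\ne1$ for $1\le k\le\max\mathsf d_i$, where $\mathsf d_i=(\alpha_i,\alpha_i)/2$. Let $\ell_\alpha$ be the order of $\e^{(\alpha,\alpha)}$. Put $\ell_i=\ell_{\alpha_i}$, $P^*=\bigoplus\mathbb Z\ell_i\omega_i$ and $d=\prod_{\alpha>0}\ell_\alpha$. Our assumption implies $\ell_i\ge\max\{2,1-a_{ij}\}$, which is the hypothesis of \cite[\S6]{LTV}. We use the following results of that paper.

\begin{itemize}
\item[(U1)] (\S3, \S10.2.) We have $U=U^<\otimes U^0\otimes U^>$, where $U^<$ and $U^>$ have PBW bases in root vectors $\tF_\alpha$ and $\tE_\alpha$, and $U^0=\C[K^\lambda\,|\,\lambda\in2P]=\C[T]$. The algebra $U$ is a Hopf algebra, with
$$\Delta'\tE_i=1\otimes\tE_i+\tE_i\otimes K^{-\zeta_i^>},\qquad \Delta'\tF_i=1\otimes\tF_i+\tF_i\otimes K^{\zeta_i^<}.$$
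An iterated associated graded algebra of $U$ is a twisted polynomial algebra with some variables inverted. Hence $U$ is a domain, and $U$ and $U^e=U\otimes U^{op}$ are Noetherian of finite global dimension.

\item[(U2)] (\S6.) The elements $\tE_\alpha^{\ell_\alpha}$, $\tF_\alpha^{\ell_\alpha}$ and $K^\lambda$, $\lambda\in2P^*$, generate a central subalgebra $S:=Z_{Fr}\cong\C[G_0]$. The $S$-module $U$ is free of rank $d^2\prod\ell_i$. These $K^\lambda$ span $\C[T^d]$. The $\tE_\alpha^{\ell_\alpha}$ cut out a Borel subgroup $B\subset G_0$, and together with the $\tF_\alpha^{\ell_\alpha}$ they cut out $T^d$. The adjoint action of the Lusztig form on $S$ factors, through the quantum Frobenius map, into the conjugation action of $\Lie G$. The invariants are $Z_\cap=\C[G]^G$.

\item[(U3)] (\S9.7.) The invariants of the Lusztig form in $U$ form a central subalgebra $Z_{HC}$. The Harish-Chandra projection identifies it with $\C[T]^W$, for the action $w\cdot K^\lambda=\e^{(w^{-1}\rho-\rho,\lambda)}K^{w\lambda}$.
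\end{itemize}

We always use this action of $W$ on $T$. A translation turns it into the usual action on a simply connected torus. Hence $T/W$ is an affine space, $\C[T]$ is free over $\C[T]^W$, and stabilizers are generated by reflections.

The inclusion $2P^*\subset2P$ gives a $W$-equivariant isogeny $\varphi\colon T\to T^d$ of degree $\prod\ell_i$. On $Z_\cap$ the Harish-Chandra projection is restriction to $T^d$. So $\varphi$ induces the map $T/W\to T^d/W$ in \eqref{eq:veld}.

The next lemma is the quantum coadjoint action of \cite{DKP}, in the form of \cite[\S10.1]{LTV}.

\begin{Lem}\label{lem:der}
Every conjugation vector field on $G_0$ extends to a derivation of $U$ that vanishes on $Z_{HC}$.
\end{Lem}

\begin{proof}
The element $\tE_i^{\ell_i}$ is central at $\e$, and the denominator of the divided power $\tE_i^{(\ell_i)}$ has a simple zero there. Thus $y\mapsto[\tE_i^{(\ell_i)},y]K^{\ell_i\zeta_i^>}$ specializes to a derivation of $U$. By the expansion of the adjoint action in \cite[\S10.1]{LTV}, it differs from $\operatorname{ad}'(\tE_i^{(\ell_i)})(y)$ by a linear combination of the elements $[\tE_i^{\ell_i-c},y]\tE_i^cK^{\ell_i\zeta_i^>}$, $0<c<\ell_i$. The coefficients are regular at $\e$. So the two operators agree on central elements, and (U2), (U3) apply. The same holds for $\tF_i$. Now take brackets.
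\end{proof}

We shall combine this with a simple observation. Let $V$ be open in a smooth $G$-variety. The zero set in $V$ of an ideal stable under $\Lie G$ is a union of intersections of orbits with $V$, because these intersections are connected.

\subsection{The varieties $X$ and $Y$}
Let $\tG=G\times^BB$, with its maps $\mu\colon\tG\to G$ and $\nu\colon\tG\to T^d$. Put $\mathsf F=B\times_{T^d}T$. Then $Y$ is open in $G\times^B\mathsf F$, and it contains the fiber $\mathsf F$ because $B\subset G_0$. Let $\pi\colon Y\to X$ be the natural map. The superscripts $reg$ and $\circ$ denote preimages of the regular and the regular semisimple locus of $G$. The following facts are classical \cite{St,Lu}.

\begin{itemize}
\item[(G1)] The variety $Y$ is smooth and irreducible of dimension $n$, with trivial canonical bundle. The map $Y\to T$ is smooth, and $\pi$ is projective and surjective.
\item[(G2)] The map $\mu$ is small: for $k\ge1$, the locus in $G$ where its fibers have dimension $\ge k$ has codimension $>2k$. The fibers are finite exactly over $G^{reg}$. In particular, the complements of $X^{reg}$, $Y^{reg}$ and $\mathsf F^{reg}$ have codimension $\ge2$.
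\item[(G3)] The map $G^{reg}\to T^d/W$ is smooth, and $Y^{reg}=X^{reg}\times_{T/W}T$. The map $Y^\circ\to X^\circ$ is a $W$-torsor.
\end{itemize}

The map $T/W\to T^d/W$ is a finite flat map of affine spaces. Hence $R$ is free of rank $\prod\ell_i$ over $S$, and $\Hom_S(R,S)\cong R$. So $X$ is Cohen-Macaulay. It is irreducible by (G1), and $X^{reg}$ is smooth by (G3). Therefore $X$ is normal.

\subsection{The action of $W$}\label{ss:hodge}
Put $A=G_0\times T/W$, so that $X\subset A\subset\mathbb A^m$. We use three results of Saito \cite[5.3.1, 2.3.7, 5.1.13]{Sa} on polarizable Hodge modules. Projective direct images are strict and satisfy the decomposition theorem. They commute with the graded de Rham functor. Finally, $\gr^F$ of a Hodge module is a Cohen-Macaulay sheaf on the cotangent bundle.

Let $\mathcal N$ be the direct image to $\mathbb A^m$ of the constant Hodge module on $Y$. By (G2), it is the intermediate extension of its restriction to $X^\circ$. So the deck action of $W$ extends uniquely to $\mathcal N$, and $\mathcal N^W=\mathcal{IC}_X$. Put $\sN=\gr^F\mathcal N$, so that $\CR=\sN^W$. Strictness says that
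\begin{equation}\label{eq:K}
R\Gamma(Y,\CK)=\sN,\qquad \CK:=\Big(\Omega^\bullet_Y[\xi_1,\dots,\xi_m],\ \sum_a\xi_a\,\mathrm df_a\wedge\Big),
\end{equation}
where $\Omega^j$ is placed in degree $j-n$. In particular $\sN_0=H^0(Y,\Omega^n)$. The graded de Rham functor is derived restriction to $\xi=0$, and it gives
\begin{equation}\label{eq:tor}
\Tor_a^{\C[\xi]}(\sN,\C)=\bigoplus_{i+j=n-a}H^i(Y,\Omega^j).
\end{equation}
This defines an $R$-linear action of $W$ on each $H^i(Y,\Omega^j)$. It also shows that these groups vanish for $i+j>n$. We write $e_W=|W|^{-1}\sum_ww$.

Let $p\colon V\to Y$ be projective and birational, with $V$ smooth. There are unique morphisms
$$p^*\colon\Omega_Y^j\to Rp_*\Omega^j_V,\qquad \operatorname{tr}_p\colon Rp_*\Omega_V^j\to\Omega^j_Y$$
that are generically the identity. Uniqueness holds because, by adjunction and Grothendieck duality, such morphisms are sections of vector bundles on $V$.

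\begin{Lem}\label{lem:corr}
Let $V_w$ be a projective resolution of the closure of the graph of $w$ in $Y\times_XY$, with projections $p_1,p_2$. Then $w$ acts on $H^i(Y,\Omega^j)$ by $\operatorname{tr}_{p_2}p_1^*$. In particular, the action is semilinear over $\C[T]$.
\end{Lem}

\begin{proof}
For each projection, the constant Hodge module of $Y$ is a summand of the direct image of that of $V_w$. Compose the inclusion for $p_1$ with the projection for $p_2$. The resulting endomorphism of $\mathcal N$ is $w$ over $X^\circ$, and hence everywhere. Now apply the graded de Rham functor and the uniqueness above.
\end{proof}

\section{The center and duality}\label{sec:center}

The statements on the center and the Azumaya locus in the next proposition are in \cite[\S10]{LTV} when $\ell_i>\max\{2,1-a_{ij}\}$. We include a different proof, which covers the remaining orders and gives the duality that we need.

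Let $M=U/\sum_iU\tE_i$ be the universal Verma module. The left action of $S$ and the right action of $U^0$ make $M$ a free $\C[\mathsf F]$-module of rank $d$. By (U2) and (U3), the algebra $R$ acts on $M$ through $\pi|_{\mathsf F}$.

\begin{Prop}\label{prop:center}
The center of $U$ is $R$, and $U$ is Azumaya of rank $d^2$ over $X^{reg}$. Moreover, $\Hom_S(U,S)\cong U$ as $U$-bimodules.
\end{Prop}

\begin{proof}
The $R$-module $U$ is maximal Cohen-Macaulay, since it is free over $S$. So it is torsion free, and locally free of rank $d^2$ on $X^{reg}$.

{\it Step 1: the center.} As $U$ is a domain of characteristic zero, the discriminant of its regular trace form over $S$ is nonzero. The ideal it generates is stable under the derivations of Lemma \ref{lem:der}. Hence the discriminant is nonzero at some regular $s\in T^d$. For $x\in X$ over $s$, the fiber $U_x$ is therefore semisimple.

The augmentation ideals of $U^>$ and $U^<$ have nilpotent images in $U_x$. So a simple $U_x$-module has a highest weight $t\in T$, with $\pi(s,t)=x$. This determines $t$, because $s$ has trivial stabilizer. The fiber of $M$ at $(s,t)$ is cyclic over a local quotient of $U^<$, so it has a unique simple quotient. Thus $U_x$ is a matrix algebra, and $U$ is generically Azumaya over $R$. Since $R$ is normal, it is the center.

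{\it Step 2: symmetry.} An affine Noetherian PI Hopf algebra has a rigid dualizing complex. It is a shift of the diagonal bimodule, twisted by the square of the antipode composed with a left winding automorphism $\Xi$ \cite[Theorems 0.2, 0.3 and \S6.2]{BZ}. For an algebra finite over a smooth central subalgebra $S$, the rigid dualizing complex is also $R\Hom_S(U,\omega_S[n])$ \cite[\S5]{Ye}. In our case $\omega_S\cong S$, and the square of the antipode is conjugation by $K^{-2\rho}\in U$. So $\Hom_S(U,S)$ is the diagonal bimodule twisted by $\Xi$.

The left and right actions of $R$ on $\Hom_S(U,S)$ agree. Hence $\Xi$ fixes $R$ pointwise. Every character of $U$ kills $\tE_i$ and $\tF_i$, since $\e^{2\mathsf d_i}\neq1$. So $\Xi$ fixes these generators and acts on $U^0$ by a translation of $T$. By (U3), this translation induces the identity on $T/W$. It is therefore trivial, and $\Xi=1$.

{\it Step 3: height one} (compare \cite{Br}). Let $\mathfrak p\subset R$ have height one. By Step 2, $\Hom_R(U,R)\cong U$. For a left ideal $J\subset U_{\mathfrak p}$ and $i>0$ we get
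$$\operatorname{Ext}^i_{U_{\mathfrak p}}(J,U_{\mathfrak p})=\operatorname{Ext}^i_{R_{\mathfrak p}}(J,R_{\mathfrak p})=0.$$
As $J$ has finite projective dimension, it is projective. So $U_{\mathfrak p}$ is hereditary.

Extend scalars to the completed strict henselization of $R_{\mathfrak p}$, with uniformizer $z$. The residue extension is separable, so we obtain a hereditary order $O$ in a matrix algebra. By \cite[\S39]{Re}, it is the stabilizer of a periodic chain of lattices, of some period $h$. Thus $(\operatorname{rad}O)^h=zO$, and the trace dual of $O$ is $(\operatorname{rad}O)^{1-h}$. This dual is isomorphic to $O$ as a bimodule, so it equals $z^cO$ for some $c$. Hence $h$ divides $1-h$, so $h=1$ and $U_{\mathfrak p}$ is Azumaya.

On $X^{reg}$, the non-Azumaya locus is the zero set of the determinant of $U\otimes_RU^{op}\to\operatorname{End}_R(U)$. It contains no divisor, so it is empty.
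\end{proof}

\begin{Cor}\label{cor:dual}
There is a class $\kappa\in\HH_n(U)$ such that cap product with $\kappa$ gives $R$-linear isomorphisms $\HH^k(U)\to\HH_{n-k}(U)$ for all $k$.
\end{Cor}

\begin{proof}
Since $U^e\cong\Hom_{S^e}(U^e,S^e)$, we have
$$R\Hom_{U^e}(U,U^e)\cong R\Hom_{S^e}(U,S^e)\cong\Hom_S(U,S)[-n]\cong U[-n].$$
The bimodule $U$ is perfect by (U1). So this isomorphism is a class in $\HH_n(U)$, and tensoring it with $U$ over $U^e$ gives the claim, as in \cite{VdB}.
\end{proof}

\section{An Azumaya algebra on $Y$}\label{sec:az}

Let $\CD$ be the direct image of $\pi^*U|_{Y^{reg}}$ under $Y^{reg}\hookrightarrow Y$. It is a coherent sheaf of algebras, equal to the reflexive hull of $\pi^*U$.

\begin{Prop}\label{prop:az}
The sheaf $\CD$ is an Azumaya algebra.
\end{Prop}

\begin{proof}
Call a vector field \emph{liftable} if it is the symbol of an operator on $\CD$ satisfying the Leibniz rule. The liftable fields form an $\CO_Y$-module. By Lemma \ref{lem:der}, it contains the fields coming from $\Lie G$.

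{\it Step 1.} Let $y\in\mathsf F$. Pull back local coordinates $z_1,\dots,z_N$ at the base point of $G/B$. Near $y$ there are liftable fields $\partial_j$ with $\partial_jz_k=\delta_{jk}$. Let $\nabla$ lift $\partial_1$. The Taylor projectors
$$\sum_{k\ge0}\frac{(-z_1)^k}{k!}\partial_1^k,\qquad \sum_{k\ge0}\frac{(-z_1)^k}{k!}\nabla^k$$
identify $\widehat\CO_{Y,y}$ and $\widehat\CD_y$, compatibly, with power series in $z_1$ over their quotients by $z_1$. The other $\partial_j$ and their lifts descend to these quotients. By induction, $\widehat\CD_y$ is obtained from the completion of $\CD|_{\mathsf F}$ by the faithfully flat extension $\widehat\CO_{\mathsf F,y}\to\widehat\CO_{\mathsf F,y}[[z_1,\dots,z_N]]$. In particular, $\CD|_{\mathsf F}$ is reflexive.

{\it Step 2.} Over $\mathsf F^{reg}$, the action on $M$ gives a homomorphism $\CD|_{\mathsf F}\to\mathcal End(M)$ of Azumaya algebras of rank $d^2$. It is an isomorphism there. Both sheaves are reflexive, so by (G2) they are isomorphic on all of $\mathsf F$. By Step 1, $\CD$ is locally free at every point of $\mathsf F$.

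{\it Step 3.} The locus where $\CD$ is not locally free is defined by a Fitting ideal. Liftable fields preserve that ideal, and every $G$-orbit meets $\mathsf F$. So $\CD$ is locally free. The map $\CD\otimes\CD^{op}\to\mathcal End(\CD)$ is an isomorphism outside codimension two, and hence everywhere.
\end{proof}

\begin{Prop}\label{prop:van}
We have $R\Gamma(Y,\CD)=U\otimes_{Z_{HC}}\C[T]$. As a $U$-bimodule, this is $U^{\oplus|W|}$.
\end{Prop}

\begin{proof}
The $S$-module $\tilde U=U\otimes_{Z_{HC}}\C[T]$ is free. By (G2) and (G3), it equals $H^0(Y,\CD)$. Consider $C=R\Gamma(Y,\CD)$ as a complex of $S$-modules. The reduced trace gives $\CD^\vee\cong\CD$. Hence Grothendieck duality gives $C\cong C^\vee:=R\Hom_S(C,S)$.

The composition $\tilde U\to C\cong C^\vee\to\tilde U^\vee$ is an isomorphism over $G_0^{reg}$, and hence everywhere. So $C=\tilde U\oplus C'$, where $C'$ lies in positive degrees.

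Suppose $C'\ne0$. Localize at a generic point of its support. Let $c$ be the codimension of this point, and let $k$ be the dimension of the fiber of $\mu$ over it. Then $k\ge1$, and $C$ has no cohomology above degree $k$. The cohomology of $C'$ has finite length. By local duality, the nonzero complex $C'^\vee$ lies in degrees $\ge c-k$. But $c-k>k$ by (G2), and $C'^\vee$ is a summand of $C$. This is a contradiction.
\end{proof}

\section{Hochschild homology}\label{sec:hh}

In this section we realize $\HH_*(U)$ as the image of an idempotent on $\HH_*(Y)$, and we compare that idempotent with $e_W$.

\subsection{Integral transforms}
We write $\HH(\mathcal C)$ for the Hochschild complex of a dg category over $\C$. It is Morita invariant, it is additive in exact triangles of functors, and it satisfies Zariski descent \cite{Ke1,Ke2}. If $\mathcal C$ is linear over a commutative ring $Q$, the shuffle product makes $\HH(\mathcal C)$ a module over $\HH(Q)$, and $Q$-linear functors induce module maps.

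For a smooth variety $V$, the HKR theorem \cite{Lo} identifies the sheafified Hochschild complex with the sheaf of algebras $\mathcal H_V=\bigoplus_j\Omega^j_V[j]$, compatibly with pullback. Thus $\HH_*(V)=\bigoplus H^i(V,\Omega^j)$. We call $j$ the \emph{weight}. A map is \emph{raising} if it sends weight $j$ into the sum of the weights $>j$.

\begin{Lem}\label{lem:push}
Let $p\colon V\to Y$ be projective, with $V$ smooth and connected. If $\dim V<n$, then $p_*\colon\HH_*(V)\to\HH_*(Y)$ is raising. If $p$ is birational, then $p_*-\operatorname{tr}_p$ is raising.
\end{Lem}

\begin{proof}
The functor $Rp_*$ is $\CO_Y$-linear and commutes with restriction to open subsets of $Y$. So it induces an $\mathcal H_Y$-linear morphism $Rp_*\mathcal H_V\to\mathcal H_Y$. Consider one component
$$Rp_*\Omega^j_V[j]\to\Omega_Y^{j'}[j'].$$
The pairing $\Omega_Y^{n-j'}\otimes\Omega_Y^{j'}\to\Omega^n_Y$ is perfect, so this component is determined by its product with $\Omega_Y^{n-j'}$. By linearity, that product factors through a shift of $Rp_*\Omega_V^{n-j'+j}$. Hence the component vanishes if $j'<j+n-\dim V$. If $p$ is birational, the component with $j'=j$ is generically the identity, so it is $\operatorname{tr}_p$.
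\end{proof}

The scheme $\Sigma=Y\times_XY$ is projective over both factors. By (G2) it has dimension $n$, and its $n$-dimensional components are the closures $\Sigma_w$ of the graphs of the elements $w\in W$.

\begin{Lem}\label{lem:kernel}
Let $\mathcal P$ be a perfect complex on $Y\times Y$ supported on $\Sigma$, with generic multiplicity $m_w$ along $\Sigma_w$. The integral transform with kernel $\mathcal P$ acts on $\HH_*(Y)$ as $\sum m_ww$ plus a raising operator.
\end{Lem}

\begin{proof}
By additivity, the action depends only on the class of $\mathcal P$ in the Grothendieck group of coherent sheaves on $\Sigma$. By resolution of singularities and induction on dimension, this class is $\sum m_w[\CO_{V_w}]$ plus an integer combination of classes $[\CO_V]$. Here each $V$ is smooth of dimension $<n$ and projective over $\Sigma$, and we omit the derived direct images to $\Sigma$. The kernel $\CO_V$ acts by $p_{2*}p_1^*$. Now apply Lemmas \ref{lem:corr} and \ref{lem:push}.
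\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Consider the $R$-linear functors
$$\Perf(U)\xrightarrow{\ L\ }\Perf(\CD)\xrightarrow{\ J\ }\Perf(Y),\qquad
\Perf(Y)\xrightarrow{\ I\ }\Perf(\CD)\xrightarrow{\ \Gamma\ }\Perf(U).$$
Here $L=\CD\otimes^L_U-$ and $I=\CD\otimes_{\CO_Y}-$. The functor $J$ is forgetful, and $\Gamma=R\Gamma(Y,-)$. The last one preserves perfect complexes because $\pi$ is proper and $U$ has finite global dimension. We use the same letters for the induced maps on Hochschild homology.

{\it Step 1.} For an Azumaya algebra whose rank is invertible, extension of scalars is an isomorphism on Hochschild homology \cite[Theorem 2.1]{TV}. So $I$ is invertible. The kernel of $JI$ is $\CD$, placed on the diagonal. By Lemma \ref{lem:kernel}, $JI$ is $d^2$ plus a raising operator. Hence $J$ is invertible.

{\it Step 2.} By Proposition \ref{prop:van}, we have $\Gamma L=|W|$. So $JL$ identifies $\HH_*(U)$ with the image of the idempotent
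\begin{equation}\label{eq:e}
e=JL(\Gamma L)^{-1}\Gamma J^{-1}=|W|^{-1}(JL\Gamma I)(JI)^{-1}.
\end{equation}

{\it Step 3.} The kernel of $JL\Gamma I$ is $\mathcal P=(\CD\boxtimes\CD)\otimes^L_{U^e}U$. It is perfect, since $U$ is a perfect bimodule. Its cohomology is killed by $z\otimes1-1\otimes z$ for $z\in R$, so it is supported on $\Sigma$. Over $X^\circ$ the map $\pi$ is flat, and $\mathcal P=\CO_Y\otimes_RU\otimes_R\CO_Y$. Thus all multiplicities $m_w$ equal $d^2$. By Lemma \ref{lem:kernel} and Step 1,
\begin{equation}\label{eq:raise}
e-e_W\ \text{ is raising.}
\end{equation}

{\it Step 4.} The operator $e_We+(1-e_W)(1-e)$ is the identity plus a raising operator, so it is invertible. It conjugates $e$ to $e_W$, and it equals $e_W$ on the image of $e$. Therefore
$$e_WJL\colon\HH_k(U)\longrightarrow\bigoplus_iH^i(Y,\Omega^{k+i})^W$$
is an isomorphism of $R$-modules. Corollary \ref{cor:dual} gives the first formula of Theorem \ref{thm:A}. The second follows because $\varphi$ is finite and \'etale. \qed

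\section{The cup product}\label{sec:cup}

Restriction to an open subset of $X$ cannot detect products of torsion classes. We therefore deform the Hochschild complex until its cohomology becomes torsion free.

\subsection{A deformation of the Hochschild complex}
On the Hochschild cochain algebra $(C^*(U),\partial)$ define
$$(\iota_a\phi)(u_1,\dots,u_{k-1})=\sum_{j=0}^{k-1}(-1)^j\phi(u_1,\dots,u_j,f_a,u_{j+1},\dots,u_{k-1}).$$
The $\iota_a$ are anticommuting odd derivations of the cup product. They anticommute with $\partial$ because $f_a$ is central. Give each $\xi_a$ degree $2$, and put
$$\mathcal A=\Big(C^*(U)[\xi],\ \partial+\sum_a\xi_a\iota_a\Big).$$
This dg $R[\xi]$-algebra is the usual Hochschild complex of $U[\xi]$ with curvature $\sum\xi_af_a$.

\begin{Prop}\label{prop:curved}
(a) There is an $R[\xi]$-linear isomorphism $H^*(\mathcal A)\cong\CR$, under which $H^{2b}(\mathcal A)$ corresponds to $\CR_b$.

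(b) In the derived category of dg $\C[\xi]$-modules, $\mathcal A$ is a summand of a module with zero differential.
\end{Prop}

\begin{proof}
Let $\mathsf E=\HH(\mathbb A^m)=\C[x_a]\otimes\Lambda[\mathrm dx_a]$. For a dg $\mathsf E$-module $N$, let $N^\sharp$ be the graded completion $N[[\xi]]$, with $\sum\xi_a\mathrm dx_a$ added to the differential. This construction preserves quasi-isomorphisms, as one sees modulo each power of $(\xi)$.

{\it Step 1.} On Hochschild chains of $U$, the element $\mathrm dx_a$ acts by shuffling in $f_a$. For a chain $z$ and a $k$-cochain $\phi$ we have
$$(\mathrm dx_a\cdot z)\cap\phi=z\cap\iota_a\phi+(-1)^k\,\mathrm dx_a\cdot(z\cap\phi).$$
The same identity holds for the two Hochschild differentials. Since $\HH_j(U)=0$ for $j>n$, a cycle representing $\kappa$ extends, order by order in $\xi$, to a cycle in $\HH(U)^\sharp$. Cap product with that cycle is a chain map $\mathcal A\to\HH(U)^\sharp[-n]$. By Corollary \ref{cor:dual} it is a quasi-isomorphism modulo $(\xi)$. By completeness it is a quasi-isomorphism.

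{\it Step 2.} The maps $L,J,I,\Gamma$ are morphisms in the derived category of $\mathsf E$-modules, and $J$ and $\Gamma L$ are invertible there. So the first formula in \eqref{eq:e} exhibits $\HH(U)^\sharp$ as a summand of $\HH(Y)^\sharp$. By HKR, the latter is $R\Gamma(Y,\CK)$ with a different grading. By \eqref{eq:K}, it is quasi-isomorphic to $\sN$, with $\sN_b$ in degree $2b-n$. This proves (b). It also identifies $H^*(\mathcal A)$ with the image of an idempotent $e^\sharp$ on $\sN$.

{\it Step 3.} By \eqref{eq:tor}, setting $\xi=0$ identifies $\sN/(\xi)\sN$ with the subspace
$$\bigoplus_{i+j=n}H^i(Y,\Omega^j)\subset\HH_*(Y).$$
It takes $e^\sharp$ to $e$. A raising operator that preserves the Hochschild degree increases $i+j$. So it vanishes on this subspace, and \eqref{eq:raise} gives $e^\sharp\equiv e_W$ modulo $(\xi)$. By the graded Nakayama lemma, $e_We^\sharp+(1-e_W)(1-e^\sharp)$ is a surjective endomorphism of the Noetherian module $\sN$. It is therefore bijective, and it maps the image of $e^\sharp$ onto $\sN^W=\CR$.
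\end{proof}

Thus $\CR$ is an $R[\xi]$-algebra. Its unit generates $\CR_0=H^0(Y,\Omega^n)^W$. After multiplying $\kappa$ by a unit of $R$, we may assume that the unit is $\omega$.

\subsection{Absence of torsion}
We need an inequality. Recall that a unipotent element of a reductive group is \emph{distinguished} if every torus in its centralizer is central.

\begin{Lem}\label{lem:num}
Let $t\in T$ and $s=\varphi(t)$. Suppose that the stabilizers $W_t\subset W_s$ have the same positive rank. Let $u$ be a distinguished unipotent element of $Z_G(s)$. Then $\dim\mu^{-1}(su)$ is smaller than the number of reflections in $W_t$.
\end{Lem}

\begin{proof}
The dimension in question is that of the Springer fiber of $u$ in $Z_G(s)$. Both numbers are additive over the irreducible factors of $W_s$. Fix a factor, of rank $l$. Denote its contributions to the dimension and to the number of reflections by $h$ and $N'$.

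In the corresponding root subsystem of $\g$, the roots of $W_t$ form a subsystem of full rank cut out by a character of the root lattice. Such a subsystem is obtained by deleting one vertex from the extended Dynkin diagram. In type $A$ we have $h=0<N'$. For the exceptional types, the tables in \cite[\S13.1]{Ca} give:
$$\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
\max h&1&4&3&7&16\\
\min N'&2&6&9&13&19
\end{array}$$

In types $B,C,D$ the subsystem is $D_aB_b$, $C_aC_b$ or $D_aD_b$, with $a+b=l$. So $N'\ge\max\{l,\,l^2/2-l\}$. The Jordan blocks of $u$ have distinct sizes $\lambda_1>\dots>\lambda_k$ of the same parity, with sum at most $2l+1$. The centralizer has dimension $\sum(j-1)\lambda_j+\sum\lfloor\lambda_j/2\rfloor$. Hence $2h\le\sum(j-1)\lambda_j$.

For $k\le3$ this gives $h<l$. For $k\ge4$, the inequality $k^2\le2l+1$ gives $k\le l-2$. Then
$$h\le(k-1)(2l+1)/4<l^2/2-l.$$
This proves the lemma.
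\end{proof}

\begin{Prop}\label{prop:tf}
The $R$-module $\CR$ is torsion free.
\end{Prop}

\begin{proof}
The module $\CR$ is Cohen-Macaulay, so it has no embedded primes. Each component of its support is the conormal variety of an irreducible subvariety $V\subset X$. We must show that $V=X$.

Let $x=(g,\bar t)$ be a general point of $V$, and let $t\in T$ lift $\bar t$. Then $g$ is conjugate to $su$, where $s=\varphi(t)$ and $u\in Z_G(s)$ is unipotent. Let $r_t\le r_s$ be the ranks of $W_t$ and $W_s$. Let $\varpi\colon T\to T/W$ be the quotient map.

{\it Step 1: the conormal space.} The group $G$ is a finite union of Jordan classes, and that of $g$ has dimension $n-\dim Z_G(g)+r-r_s$. Since $X\to G_0$ is finite, this number bounds $\dim V$. So the conormal space $E$ to $V$ in $A$ at $x$ satisfies
\begin{equation}\label{eq:dim}
\dim E\ge\dim Z_G(g)+r_s .
\end{equation}

Write an element of $E$ as $(\chi,\eta)$. Here $\eta\in T^*_{\bar t}(T/W)$, and $\chi\in\Lie G$ via the Killing form. By \eqref{eq:K}, this covector kills the image of $\mathrm d\pi$ at some point $(g,B',t')$ of $\pi^{-1}(x)$. Otherwise $\CK$ would be acyclic along the fiber.

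Vanishing on the conjugacy class gives $\chi\in\Lie Z_G(g)$. Vanishing on $B'\times_{T^d}T$ gives $\chi\in\Lie B'$ and
$$\bar\chi=-\mathrm d\varpi^*_{t'}\eta ,$$
where $\bar\chi$ is the image of $\chi$ in the abstract Cartan algebra. The image of $\mathrm d\varpi^*_{t'}$ consists of the $W_{t'}$-invariants. Its kernel has dimension $r_t$ and does not depend on $t'\in W\cdot t$.

So the kernel of the projection $E\to\Lie Z_G(g)$ lies in $\ker\mathrm d\varpi_t^*$. Comparing with \eqref{eq:dim}, we conclude that $r_t=r_s$, that the projection is onto, and that its kernel is all of $\ker\mathrm d\varpi_t^*$. If $r_s=0$, then $\dim E=r$ and $V=X$. Assume from now on that $r_s>0$.

For each $\chi\in\Lie Z_G(g)$, the element $\bar\chi$ above is fixed by $W_{t'}$. As the ranks agree, it is also fixed by $W_{\varphi(t')}$. If $\chi$ is semisimple, it is therefore central in $\Lie Z_G(g_s)$. Thus $u$ is distinguished. By Lemma \ref{lem:num}, the number $N_t$ of reflections in $W_t$ satisfies
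\begin{equation}\label{eq:Nt}
N_t>\dim\pi^{-1}(x).
\end{equation}

{\it Step 2: a point of the support.} Choose $f\in\C[T]^W$ with a nondegenerate critical point at $t$. This is possible because $W_t$ preserves a nondegenerate quadratic form. Write $f=\Phi(f_1,\dots,f_m)$, and let $\mathfrak a\subset R[\xi]$ be the ideal generated by the elements $\xi_a-\partial_a\Phi$. By Step 1, $\mathrm df_x\in E$. So $(x,\mathrm d\Phi_x)$ lies in the support of $\CR$, and
\begin{equation}\label{eq:nonzero}
(\CR/\mathfrak a\CR)_x\ne0 .
\end{equation}

{\it Step 3: the unit vanishes there.} Put $\CK_f=\CK/\mathfrak a\CK=(\Omega^\bullet_Y,\mathrm df\wedge)$. This complex lies in degrees $\le0$. By \eqref{eq:K}, we have $H^0(Y,\CK_f)=\sN/\mathfrak a\sN$.

Localize at $x$, and let $\mathfrak j$ be the ideal of the reduced orbit $W\cdot t$. It is the Jacobian ideal of $f$. Since $Y\to T$ is smooth, $\mathfrak j$ kills the cohomology sheaves of $\CK_f$. So multiplication by an element of $\mathfrak j$ on $\tau_{\le i}\CK_f$ factors through $\tau_{\le i-1}\CK_f$ in the derived category. A product of $N_t$ such elements therefore acts on $\CK_f$ through $\tau_{\le-N_t}\CK_f$. By \eqref{eq:Nt}, this truncation has no hypercohomology in degree $0$. Thus $\mathfrak j^{N_t}$ kills $(\sN/\mathfrak a\sN)_x$.

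The form $\omega$ is $W$-invariant on $Y^{reg}$. So it vanishes on the preimage of every reflection hypersurface of $T$. Exactly $N_t$ of these hypersurfaces pass through each point of $W\cdot t$. Hence $\omega\in\mathfrak j^{N_t}H^0(Y,\Omega^n)_x$, and $\omega\in\mathfrak a\sN_x$. Applying $e_W$ gives $\omega\in\mathfrak a\CR_x$. But $\omega$ is the unit of the algebra $\CR$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Over $X^{reg}$, the module $\CR$ is the structure sheaf of $\mathfrak C$, with generator $\omega$. So there the structure homomorphism $R[\xi]\to\CR$ identifies the algebra $\CR$ with $\CO_{\mathfrak C}$. Part (a) now follows from Proposition \ref{prop:tf}. We also see that the cup product on $H^*(\mathcal A)=\CR$ is the product of functions.

For (b), consider the dg algebra $\mathcal A\otimes\Lambda[\theta_1,\dots,\theta_m]$, in which $\theta_a$ has degree $1$ and differential $\xi_a$. Its projection to $C^*(U)$ is a quasi-isomorphism of dg algebras. The filtration by degree in $\theta$ is finite and multiplicative. Its spectral sequence has second page $\Tor_*^{\C[\xi]}(\CR,\C)$. By Proposition \ref{prop:curved}(b), it is a summand of a spectral sequence that degenerates at that page. \qed

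\section{Comparison with polyvector fields}\label{sec:poly}

\subsection{Two computations of cohomology}

\begin{Lem}\label{lem:curve}
Let $t\in T$ have trivial stabilizer, and let $g\in G_0$ satisfy $\dim\mu^{-1}(g)=1$. Suppose that a projective curve $C\subset\mu^{-1}(g)\cap\nu^{-1}(\varphi(t))$ has $H^1(C,\Omega^j_{\tG}|_C)\ne0$. Then $H^1(Y,\Omega^j)^W\neq0$.
\end{Lem}

\begin{proof}
Lift $C$ to $Y$, with last coordinate $t$. Second direct images vanish near $g$. So $H^1(Y,\Omega^j)\to H^1(C,\Omega^j|_C)$ is surjective, and the $\C[T]$-module $H^1(Y,\Omega^j)$ is nonzero at $t$. This module is $W$-equivariant by Lemma \ref{lem:corr}. On the locus where $W$ acts freely, it is generated by its invariants.
\end{proof}

The next proof uses the reduction to minimal parabolic subgroups familiar from \cite{Bro}.

\begin{Lem}\label{lem:ADE}
If $G$ is simply laced, then $H^1(\tG,T_{\tG})=0$.
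\end{Lem}

\begin{proof}
We identify $B$-modules with the associated bundles on $\tG$. Write $\CL_\beta$ for the line bundle of weight $\beta$. The roots of $\mathfrak b=\Lie B$ are taken to be positive. Put $\mathfrak q=\Lie G/\mathfrak b$. The tangent bundle is an extension of $\mathfrak q$ by $\mathfrak b$. For antidominant $\beta$ we have $H^{>0}(\CL_\beta)=0$, by the Kawamata-Viehweg theorem applied to $\mu$.

{\it Step 1.} Let $\alpha$ be a simple root of $G$, with minimal parabolic $P_\alpha$. Put $\tG_\alpha=G\times^{P_\alpha}P_\alpha$. Its structure sheaf also has no higher cohomology. The variety $\tG$ is the zero divisor of a section of $\CL_{-\alpha}$ on the $\mathbb P^1$-bundle $G\times^BP_\alpha\to\tG_\alpha$. We push the sequences
$$0\to\CL_{\beta+\alpha}\to\CL_\beta\to\CL_\beta|_{\tG}\to0$$
forward to $\tG_\alpha$.

If $\langle\beta,\alpha^\vee\rangle=\pm1$, the direct image of $\CL_\beta|_{\tG}$ is the bundle attached to the irreducible $P_\alpha$-module with weights $\beta$ and $s_\alpha\beta$. So $\CL_\beta$ and $\CL_{s_\alpha\beta}$ have the same cohomology on $\tG$, as $G$-equivariant $\C[G]$-modules. Such moves join every negative root to an antidominant root, and every positive root to a simple root. Hence $H^{>0}(\CL_\beta)=0$ for negative roots $\beta$, and $H^1(\mathfrak q)=0$.

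{\it Step 2.} Let $\mathcal V$ be the bundle on $\tG_\alpha$ attached to the irreducible module with weights $\alpha,0,-\alpha$. The case $\beta=-\alpha$ shows that $H^{>0}(\mathcal V)=0$. The case $\beta=\alpha$ gives exact sequences
$$H^{i-1}(\tG_\alpha,\CO)\to H^i(\tG,\CL_\alpha)\to H^i(\tG_\alpha,\mathcal V).$$
So $H^2(\CL_\alpha)=0$, and $H^1(\CL_\alpha)$ is a quotient of $\C[\tG_\alpha]=\C[G]\otimes_{\C[T^d]^W}\C[T^d]^{s_\alpha}$. In particular, it is generated over $\C[G]$ by $G$-invariants. By Step 1, both statements hold for all positive roots. Generation by invariants passes to quotients and extensions, since $G$ is reductive. Therefore $H^1(\mathfrak b)$ is generated by invariants.

{\it Step 3.} Since $H^1(\tG,\CO)=0$, the module $H^1(\mathfrak b)$ is a quotient of $H^0(\mathfrak q)$. We have $H^0(\mathfrak q)^G=(\C[B]\otimes\mathfrak q)^B=0$, because all weights of $\C[B]\otimes\mathfrak q$ are negative. Thus $H^1(\mathfrak b)=0$.
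\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
(a) By Proposition \ref{prop:center}, Morita invariance and HKR, the restriction of $\HH^*(U)$ to $X^{reg}$ is the sheaf of polyvector fields. As $X$ is normal, its sections are $\mathfrak X^*$. So $\operatorname{res}$ is the restriction of a coherent sheaf to $X^{reg}$.

In Theorem \ref{thm:A}, the summands with $i>0$ vanish on $X^{reg}$. The summand with $i=0$ equals its sections over $X^{reg}$, since $Y\setminus Y^{reg}$ has codimension $\ge2$. Thus $\operatorname{res}$ is the projection onto the summand with $i=0$.

(b) We have $H^i(Y,\Omega^n)=0$ for $i>0$, by the Grauert-Riemenschneider theorem. So the kernel of $\operatorname{res}$ is zero in degrees $0$ and $1$. In degree $2$ it is $H^1(Y,\Omega^{n-1})^W$.

Fix a simple root $\alpha_i$. Let $t$ be a general point of the identity component of $\{K^{2\alpha_i}=1\}\subset T$. The stabilizer of $s=\varphi(t)$ is $\{1,s_i\}$, so $\dim\mu^{-1}(s)=1$. The reflection $s_i$ does not fix $t$, because $s_i\cdot K^{2\omega_i}=\e^{-2\mathsf d_i}K^{2\omega_i-2\alpha_i}$.

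Let $P_i\subset G$ be the corresponding minimal parabolic. The subvariety $G\times^B\operatorname{Rad}P_i\subset\tG$ is a $\mathbb P^1$-bundle over a smooth variety of dimension $n-3$. Let $C$ be its fiber through the point $s\in B$. The cotangent bundle of this subvariety restricts to $\CO(-2)\oplus\CO^{n-3}$ on $C$. So $\Omega^j_{\tG}|_C$ surjects onto $\CO(-2)$ for $1\le j\le n-2$. Lemma \ref{lem:curve} gives torsion in degree $k=n-j+1$, that is, for $3\le k\le n$.

(c) We have $\Omega^{n-1}_{\tG}\cong T_{\tG}$. The simply laced case follows from Lemma \ref{lem:ADE} by flat base change.

Now let $\g$ be simple and not simply laced. Then $G$ is not simply laced either. An element $w$ fixes $t=1$ exactly when $w^{-1}\rho-\rho\in\bigoplus\mathbb Z\ell_i\alpha_i$. For large $\ell$ this forces $w=1$.

Let $u\in B$ be a subregular unipotent element, and let $C$ be its reduced Springer fiber. It is a connected union of $r'>r$ lines $C_k$, each a fiber of some projection $G/B\to G/P_i$ \cite[\S3.10]{St}. Let $N$ and $N_i$ be the unipotent radicals of $B$ and $P_i$. Such a line lies in the divisor $G\times^BN_i$ of $\nu^{-1}(1)=G\times^BN$. The normal bundle of this divisor has degree $-2$ on the line.

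We obtain a map $T_\nu|_C\to\bigoplus_k\CO_{C_k}(-2)$ from the relative tangent bundle, and its cokernel has finite length. Hence $h^1(T_\nu|_C)\ge r'$. The sequence
$$0\to T_\nu|_C\to T_{\tG}|_C\to\CO_C^r\to0$$
gives $h^1(T_{\tG}|_C)\ge r'-r>0$. Apply Lemma \ref{lem:curve} with $j=n-1$. \qed

\end{document}
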